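# Centered maximal functions need not have bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro and Weigt conjectured that the centered maximal operator of a symmetric decreasing kernel on the line never increases the variation. We show that in every dimension there need be no bound at all. For a generic radially decreasing kernel, and for some smooth ones, the maximal operator sends a function in $W^{1,1}$ to a function whose gradient is not integrable. In the other direction, we obtain a variation bound on the line for all Dini continuous kernels of compact support.

AMS Classification (2020): 42B25, 46E35

## 0. Introduction.

By a *kernel* we mean a nonnegative, radial, radially nonincreasing function $\varphi$ on $\mathbb R^d$ with $0<\int\varphi\le1$. It is *normalized* if $\int\varphi=1$. Put $\varphi_r(x)=r^{-d}\varphi(x/r)$ and
$$
(M_\varphi f)(x)=\sup_{r>0}\,(\varphi_r*|f|)(x).\tag{0.1}
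$$
The normalized characteristic function $\beta$ of the unit ball gives the centered Hardy–Littlewood operator $M$.

Grafakos, Montgomery-Smith and Motrunich [GMM] found the best $L^p$ constant for $M$ on peak-shaped functions on the line. They showed that the optimal radius then varies smoothly and that $Mf$ is again peak-shaped. They identified the jumps of this radius as the obstacle for general $f$. The unrestricted $L^p$ norm has since been found by Madrid [Ma], and the weak type constant by Melas [Me]. It remains to understand how much these jumps can make a maximal function oscillate. This is the question of the validity of
$$
\|\nabla M_\varphi f\|_{L^1}\le C\,\|\nabla f\|_{L^1},\tag{0.2}
$$
which was asked for $M$ by Hajłasz and Onninen [HO].

With $L^p$, $p>1$, in place of $L^1$, the inequality holds for every kernel by Kinnunen's argument [Ki]. On the line, Kurka [Ku] proved (0.2) for $M$, and Carneiro and Svaiter [CS] proved it with $C=1$ for the Gauss and Poisson kernels. For $M$ in the plane it is proved in [O]. Carneiro and Weigt [CW, Conjecture 1.1] conjectured that on the line $\operatorname{Var}(M_\varphi f)\le\operatorname{Var}(f)$ for every normalized kernel. Extending a theorem of Bilz and Weigt [BW], they proved this for every such kernel when $f$ is a characteristic function.

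We show that the conjecture is false, and that no larger constant repairs it. Call a kernel *singular* if there is a nonnegative $f\in C^\infty\cap W^{1,1}(\mathbb R^d)$ for which
$$
\int_{\mathbb R^d}|\nabla M_\varphi f|\,dx=\infty.\tag{0.3}
$$

**Theorem 1.** *Let $d\ge1$.*

(a) *Among the normalized kernels, with the $L^1$ metric, the singular ones form a residual set.*

(b) *There is a normalized singular kernel of class $C^\infty$ whose derivatives of all orders are bounded and integrable.*

(c) *There is a bounded normalized singular kernel which is $O(|x|^{-d-1}\log|x|)$ at infinity.*

The decay in (c) is within a logarithm of that of the Poisson kernel. Our second result shows that, on the line, compact support and a little continuity rule out this behavior.

**Theorem 2.** *Let $\varphi\ge0$ be continuous on $\mathbb R$, supported in $[-1,1]$, and of integral $1$. Let $\omega$ be its modulus of continuity, and suppose that $D=\int_0^1\omega(t)\,dt/t<\infty$. Then every $f$ of bounded variation satisfies*
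$$
\operatorname{Var}(M_\varphi f)\le(1+300D)\operatorname{Var}(f).\tag{0.4}
$$

No symmetry or monotonicity is assumed here. We shall also see that the best constant in (0.4) is unbounded over the class of $C_c^\infty$ kernels.

The idea behind Theorem 1 is as follows. Suppose that only the radii $4,8,12,\dots$ were allowed in the definition of $M$. A single bump of mean zero, placed on a constant background, would then produce concentric ridges, the $j$th of which has variation about $1/j$. In reality the other radii fill the valleys between the ridges. But if the kernel has a second, very wide step, those radii can be made unprofitable by altering $f$ far away. One such alteration serves a great many bumps at once, so its cost is negligible.

We do not decide whether $\operatorname{Var}(Mf)\le\operatorname{Var}(f)$ holds for the Hardy–Littlewood operator itself. As far as we know, this case of the conjecture remains open.

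## 1. Three auxiliary lemmas.

We fix $d$, write $v=|B(0,1)|$, and put $A_rf=\beta_r*f$. Every kernel has the form $\varphi=\int\beta_s\,d\nu(s)$, where $\nu$ is a positive measure on $(0,\infty)$ of mass $\int\varphi$. If $\varphi$ vanishes outside $B(0,\sigma)$, then $\nu$ is carried by $(0,\sigma]$. We have $\varphi_r*f=\int A_{rs}f\,d\nu(s)$, and for kernels $\varphi,\psi$,
$$
|M_\varphi f-M_\varphi g|\le M(f-g),\qquad
|M_\varphi f-M_\psi f|\le\|\varphi-\psi\|_1\|f\|_\infty,\qquad
M_{\varphi_s}=M_\varphi.\tag{1.1}
$$
If $0\le f\in C^\infty\cap W^{1,1}$, then $|\nabla(\varphi_r*f)|\le M|\nabla f|$, which is locally bounded. Hence $M_\varphi f$ is locally Lipschitz and (0.3) makes sense. Let $V(\varphi)$ be the least constant, possibly infinite, for which (0.2) holds for all nonnegative $f\in C_c^\infty$.

**Lemma 1.** *If $V(\varphi)=\infty$, then $\varphi$ is singular.*

*Proof.* The operator $M_\varphi$ commutes with dilations and with multiplication by positive constants. We may therefore choose nonnegative $f_j\in C_c^\infty$, supported in open balls $U_j$, such that
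$$
\|f_j\|_1+\|\nabla f_j\|_1\le2^{-j},\qquad\int_{U_j}|\nabla M_\varphi f_j|>j\qquad(j\ge1).
$$
By lower semicontinuity of the variation there is $\eta_j>0$ such that $\int_{U_j}|\nabla g|>j$ for every locally Lipschitz $g$ with $|g-M_\varphi f_j|\le\eta_j$ on $U_j$.

Translate the pairs $(f_j,U_j)$ one after another so that, for $i\ne j$, the distance $D_{ij}$ between $U_i$ and $U_j$ satisfies $D_{ij}\ge1$ and $(vD_{ij}^d)^{-1}\le\min(\eta_i,\eta_j)$. Then $f=\sum f_j$ lies in $C^\infty\cap W^{1,1}$. On $U_j$, (1.1) gives
$$
|M_\varphi f-M_\varphi f_j|\le\sum_{i\ne j}\frac{\|f_i\|_1}{vD_{ij}^d}\le\eta_j.
$$
Thus $\int|\nabla M_\varphi f|>j$ for all $j$. *QED.*

Now fix a nonzero radial function $b\in C_c^\infty(B(0,1))$ with $|b|\le1$ and $\int b=0$, such that $b\ge0$ on $B(0,\frac12)$ and $b\le0$ elsewhere. Then
$$
\kappa=-\int_{\{y_1\ge1/2\}}b(y)\,dy
$$
satisfies $0<\kappa\le v$.

**Lemma 2.** *Let $|x|=\rho>1$. Then $A_sb(x)=0$ if $|s-\rho|\ge1$, and $|A_sb(x)|\le(\rho-1)^{-d}$ for all $s$. If $s=\rho+\frac12$, then $A_sb(x)\ge\kappa/(vs^d)$.*

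*Proof.* If $|s-\rho|\ge1$, then $B(x,s)$ either contains $B(0,1)$ or misses it. Otherwise $s>\rho-1$, and we use $\int|b|\le v$.

If $s=\rho+\frac12$, then $B(x,s)$ contains $B(0,\frac12)$, so $b\le0$ on its complement. This complement contains the half-space $\{y:y\cdot x/\rho\le-\frac12\}$. Since $\int b=0$, we get $\int_{B(x,s)}b\ge\kappa$. *QED.*

The next lemma supplies the function which will exclude the unwanted radii.

**Lemma 3.** *For every integer $N\ge2$ there are a number $H\ge2$ and a nonnegative $K\in C_c^\infty$, equal to $H$ on $B(0,4)$, such that for $|\xi|\le\frac14$:*

1. *$A_rK(\xi)\le H$ for all $r>0$;*
2. *$A_rK(\xi)=H$ if $r\le3$ or $r\in\{4,8,\dots,4N\}$;*
3. *$A_rK(\xi)\le H-1$ if $r\in[4j+1,4j+3]$ for some $1\le j\le N$, or if $r\ge14N$.*

*Proof.* For $1\le j\le N$ choose smooth nonnegative functions $k_j^-$ and $k_j^+$, both of integral $v(4j+3)^d$, supported respectively in the shells
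$$
4j+\tfrac14<|y|<4j+\tfrac34,\qquad4j+\tfrac{13}4<|y|<4j+\tfrac{15}4.
$$
Put $k=\sum_j(k_j^+-k_j^-)$. Its support lies in $\{4<|y|<6N\}$.

The ball $B(\xi,r)$ lies between $B(0,r-\frac14)$ and $B(0,r+\frac14)$. If it meets the second shell, it therefore contains the first. So each $j$ makes a nonpositive contribution to $A_rk(\xi)$.

If $r\in[4j+1,4j+3]$, the ball contains the first shell and misses the second, and so $A_rk(\xi)\le-1$. If $r$ is a multiple of $4$, then for each $j$ it contains both shells or misses both, and so $A_rk(\xi)=0$.

Let $H=\|k\|_\infty+2$ and $K=H\chi+k$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $B(0,6N)$, and $\chi$ is supported in $B(0,7N)$. All the assertions follow. For $r\ge14N$ we use $A_r\chi\le\frac12$ and $H/2\le H-1$. *QED.*

## 2. The test function.

Fix $N\ge2$, and let $H$ and $K$ be as in Lemma 3. For $0<\theta<1$ and $L\ge40N$ put
$$
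P=28\sqrt d\,N,\qquad Z=P\mathbb Z^d\cap B(0,L/8),
$$
and define
$$
h(x)=\sum_{z\in Z}b(x-z),\qquad F(x)=\theta^{-1}K(x/L),\qquad f=F+h.\tag{2.1}
$$
We have $|h|\le1$, and $F=H/\theta>1$ on the support of $h$. Thus $f$ is a nonnegative function in $C_c^\infty$. The balls $B(z,5N)$, $z\in Z$, are disjoint and lie in $B(0,L/4)$.

The number of points of $Z$ is at least $c_NL^d$, where $c_N>0$ depends only on $N$ and $d$. On the other hand,
$$
\|\nabla F\|_1=\theta^{-1}L^{d-1}\|\nabla K\|_1.
$$
Hence there is $\Lambda_N\ge40N$, independent of $\theta$, such that
$$
\|\nabla f\|_1\le2\,(\#Z)\,\|\nabla b\|_1\qquad\text{whenever }L\ge\Lambda_N/\theta.\tag{2.2}
$$
From now on we assume that $L\ge\Lambda_N/\theta$.

**Lemma 4.** *Let $z\in Z$, $1\le j\le N$, and $4j-\frac12\le|x-z|\le4j+2$. Then*
$$
A_sh(x)=A_sb(x-z)\quad\text{for }s\le14N,\tag{2.3}
$$
$$
A_sh(x)=0\quad\text{for }s\le1,\qquad|A_sh(x)|\le j^{-d}\quad\text{for all }s>0.\tag{2.4}
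$$

*Proof.* Since $|x-z|\le5N$, the other points of $Z$ are at distance at least $P-5N>P/2+1$ from $x$. So the identity in (2.3) holds for all $s\le P/2$. For these $s$, (2.4) follows from Lemma 2, because $|x-z|-1\ge j$.

Let $s>P/2$. Consider the points of $Z$ whose bumps meet $B(x,s)$. The cubes of side $P$ centered at these points have disjoint interiors and lie in $B(x,(2+\sqrt d)s)$. There are thus at most $v(2+\sqrt d)^ds^dP^{-d}$ such points. Using $\int|b|\le v\le2^d$, we obtain
$$
|A_sh(x)|\le\Big(\frac{4+2\sqrt d}{P}\Big)^d\le N^{-d}\le j^{-d}.
$$
*QED.*

## 3. The main estimate and the proof of Theorem 1.

Put $c=\kappa/(5\cdot4^dv)$, so that $0<c<1$, and $c'=dvc/(2\|\nabla b\|_1)$. Both constants depend only on $d$.

**Lemma 5.** *Let $N,\theta,L,f$ be as in Section 2, let $0<\alpha<1$, and put $\varepsilon=c\alpha N^{-d}/\|f\|_\infty$. Suppose that*
$$
\psi=\alpha\beta+\theta\beta_L+\int\beta_s\,d\nu(s)\tag{3.1}
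$$
*is a kernel, where $\nu$ is a positive measure carried by $(0,L/(4N)]$ and*
$$
\theta+\nu\big([1/(14N),\infty)\big)\le c\alpha.\tag{3.2}
$$
*Then every kernel $\varphi$ with $\|\varphi-\psi\|_1\le\varepsilon$ satisfies*
$$
V(\varphi)\ge c'\alpha\log N.\tag{3.3}
$$

*Remark.* The number $\varepsilon$ does not depend on $\nu$. This will be used in the proof of part (b).

*Proof.* Write $\lambda=(H/\theta)\int\psi$, and fix $z\in Z$ and $1\le j\le N$. Let $x$ be as in Lemma 4. Then $|x/L|\le\frac14$, so Lemma 3 applies to
$$
A_sF(x)=\theta^{-1}A_{s/L}K(x/L).
$$
By part 1 of that lemma, $\psi_r*F(x)\le\lambda$ for every $r$. Applying part 3 to the term $\theta\beta_L$ of (3.1), we get
$$
\psi_r*F(x)\le\lambda-1\qquad\text{if }r\in[4j+1,4j+3]\text{ or }r\ge14N.\tag{3.4}
$$
By part 2, and the condition on the carrier of $\nu$,
$$
\psi_{4j}*F(x)=\lambda.\tag{3.5}
$$
If $r<14N$, then the scales $s<1/(14N)$ contribute nothing to $\psi_r*h(x)$, by (2.4). Hence (2.3), (2.4) and (3.2) give
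$$
\big|\psi_r*h(x)-\alpha A_rb(x-z)\big|\le c\alpha j^{-d}\qquad\text{for }r<14N.\tag{3.6}
$$

Suppose first that $|x-z|=4j+2$. For the radii in (3.4) we have $\psi_r*f(x)\le\lambda$, since $|h|\le1$. Every other radius satisfies $r<14N$ and $\big|r-|x-z|\big|>1$. Thus $A_rb(x-z)=0$ by Lemma 2, and (3.6) applies. Therefore
$$
M_\psi f(x)\le\lambda+c\alpha j^{-d}\qquad\text{when }|x-z|=4j+2.\tag{3.7}
$$

Suppose next that $|x-z|=4j-\frac12$, and take $r=4j$. Lemma 2 gives $A_rb(x-z)\ge5cj^{-d}$. By (3.5) and (3.6),
$$
M_\psi f(x)\ge\lambda+4c\alpha j^{-d}\qquad\text{when }|x-z|=4j-\tfrac12.\tag{3.8}
$$

By (1.1), $|M_\varphi f-M_\psi f|\le c\alpha N^{-d}\le c\alpha j^{-d}$ everywhere. So along every ray from $z$, the function $M_\varphi f$ drops by at least $c\alpha j^{-d}$ between the distances $4j-\frac12$ and $4j+2$. These distances exceed $j$, and polar coordinates give
$$
\int_{4j-\frac12<|x-z|<4j+2}|\nabla M_\varphi f|\,dx\ \ge\ dv\,j^{d-1}\cdot c\alpha j^{-d}=\frac{dvc\alpha}{j}.
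$$
These annuli are disjoint as $j$ and $z$ vary. Summing, we obtain
$$
\|\nabla M_\varphi f\|_1\ge(\#Z)\,dvc\alpha\log N.
$$
Together with (2.2), this proves (3.3). *QED.*

Take $\nu=0$, $\alpha=1/(1+c)$, $\theta=c\alpha$, and $N$ large. We see that the conjecture of [CW] already fails for a normalized kernel with two steps.

We now prove the three parts of Theorem 1. By Lemma 1 it suffices to obtain $V(\varphi)=\infty$. Multiplying a kernel by a positive constant does not affect this property, so in (b) and (c) we may normalize at the end.

*Proof of* (a). The normalized kernels form a closed subset of $L^1$, in which those of compact support are dense. Let $\varphi^0$ be normalized and of compact support, let $n\ge1$, and let $0<\alpha<\frac12$. Put $\theta=c\alpha$, choose $N$ with $c'\alpha\log N\ge n$, and put $L=\Lambda_N/\theta$.

For large $S$, the kernel $\varphi^0_{1/S}$ vanishes outside $B(0,1/(15N))$. Lemma 5 then applies to the normalized kernel
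$$
\psi=\alpha\beta+\theta\beta_L+(1-\alpha-\theta)\varphi^0_{1/S}.
$$
Dilation preserves both $V$ and the $L^1$ metric. Hence $V\ge n$ on a neighborhood of $\psi_S$. Moreover $\|\psi_S-\varphi^0\|_1\le4\alpha$, and $\alpha$ is as small as we please.

Thus each set $\{V\ge n\}$ contains a dense open set. The intersection of these sets is residual. *QED.*

*Proof of* (b). We construct kernels $\zeta^1,\zeta^2,\dots$ in $C_c^\infty$ and positive numbers $\varepsilon_1,\varepsilon_2,\dots$ by induction. At step $j$ put
$$
\alpha_j=2^{-j-2}\min(1,\varepsilon_1,\dots,\varepsilon_{j-1}),\qquad\theta_j=c\alpha_j.
$$
Choose $N_j$ with $c'\alpha_j\log N_j\ge j$, put $L_j=\Lambda_{N_j}/\theta_j$, and let $\varepsilon_j$ be the number in Lemma 5 for these parameters.

Convolve $\alpha_j\beta+\theta_j\beta_{L_j}$ with a sufficiently narrow normalized $C_c^\infty$ kernel. The result is a kernel $\eta\in C_c^\infty$ of the same integral, with
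$$
\|\eta-\alpha_j\beta-\theta_j\beta_{L_j}\|_1\le\varepsilon_j/2.
$$
Put $\zeta^j=\eta_{S_j}$, with $S_j$ so large that:

1. $\zeta^1,\dots,\zeta^{j-1}$ vanish outside $B(0,S_j/(15N_j))$;
2. $\|\zeta^j\|_\infty\le2^{-j}$, and the derivatives of $\zeta^j$ of orders $1,\dots,j$ have $L^1$ and $L^\infty$ norms at most $2^{-j}$.

Then $\varphi=\sum_j\zeta^j$ is a kernel with the required smoothness, and $\sum_{i>j}\|\zeta^i\|_1\le\varepsilon_j/2$. Consequently $\varphi_{1/S_j}$ is within $\varepsilon_j$ in $L^1$ of
$$
\alpha_j\beta+\theta_j\beta_{L_j}+\sum_{i<j}(\zeta^i)_{1/S_j}.
$$
This kernel satisfies the hypotheses of Lemma 5, with $\nu$ carried by $(0,1/(15N_j)]$. Hence $V(\varphi)\ge j$ for every $j$. *QED.*

The same argument gives $V(\zeta^1+\dots+\zeta^j)\ge j$. Normalizing can only increase $V$, so $V$ is unbounded on the normalized $C_c^\infty$ kernels, as claimed in the introduction.

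*Proof of* (c). We take
$$
\varphi=\tfrac12\beta+\sum_{j\ge1}\theta_j\beta_{L_j},\qquad\theta_j=\frac{\log L_j}{L_j}.
$$
Put $L_0=1$ and $N_j=j+1$. Choose $L_j$ inductively, so large that
$$
\log L_j\ge\Lambda_{N_j},\qquad L_j\ge4N_jL_{j-1},\qquad\theta_j\le2^{-j}\min(c/2,\varepsilon_1,\dots,\varepsilon_{j-1}).
$$
Here $\varepsilon_i$ is the number in Lemma 5 for the parameters $N_i,\theta_i,L_i$ and $\alpha=\frac12$.

The first condition says that $L_j\ge\Lambda_{N_j}/\theta_j$. The other two show that the $j$th partial sum of $\varphi$ satisfies the hypotheses of Lemma 5, with $\nu=\sum_{i<j}\theta_i\delta_{L_i}$, and that it is within $\varepsilon_j$ of $\varphi$ in $L^1$. Thus $V(\varphi)\ge\frac12c'\log(j+1)$ for every $j$.

Finally, $\varphi$ is bounded. Since the $L_j$ grow at least geometrically, for $|x|\ge3$ we have
$$
\varphi(x)\le v^{-1}\sum_{L_j\ge|x|}L_j^{-d-1}\log L_j\le C|x|^{-d-1}\log|x|.
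$$
*QED.*

## 4. Kernels of compact support.

In this section $d=1$ and $\varphi$ is as in Theorem 2. As in [Ku], we sort the radii into dyadic ranges. We shall add these ranges one at a time, starting from the largest.

Replacing $f$ by $|f|$ does not increase the variation. A nonnegative function of bounded variation is a uniform limit of nonnegative step functions of no larger variation. Also, $M_\varphi$ is continuous under uniform convergence, and the variation is lower semicontinuous under pointwise convergence. We may therefore assume that $f\ge0$ is a step function with finitely many jumps.

We first pair off the jumps. As long as the measure $f'$ has atoms of both signs, choose a positive atom $p$ and a negative atom $q$ with $|p-q|$ least. Subtract $m(\delta_p-\delta_q)$, where $m$ is the smaller of the two masses, and repeat with what remains.

Each step removes an atom and lowers the total mass by $2m$. We obtain finitely many intervals $I_a$ with endpoints $p_a,q_a$, nondecreasing lengths $\ell_a$, and weights $m_a>0$, such that
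$$
\sum_am_a\le\tfrac12\operatorname{Var}(f).\tag{4.1}
$$
For any $R>0$ we may stop after the pairs of length at most $2R$ have been removed. This gives
$$
f=f_R+\sum_{\ell_a\le2R}\pm\,m_a\mathbf 1_{I_a},\tag{4.2}
$$
where any two jumps of $f_R$ of opposite signs are more than $2R$ apart.

Fix $R_0>0$, and for $0<R\le R_0$ put
$$
G_R=\sup_{R\le r\le R_0}\varphi_r*f.
$$
These functions are Lipschitz, and they agree with $f$ near $\pm\infty$.

**Lemma 6.** *For $0<R\le R_0$ we have*
$$
\operatorname{Var}(G_{R/2})\le\operatorname{Var}(G_R)+48\sum_{\ell_a\le2R}m_a\,\omega(2\ell_a/R).\tag{4.3}
$$

*Proof.* Throughout the proof $R/2\le r\le R$, and sums in $a$ run over $\ell_a\le2R$. Put $w_a=\omega(2\ell_a/R)$. Let $I_a^*$ be the open $R$-neighborhood of $I_a$, whose length is at most $4R$.

We have $\|\varphi\|_\infty\le\omega(1)$. Since $\omega$ is nondecreasing and subadditive, $t\,\omega(1)\le4\omega(t)$ for $0<t\le4$. It follows that $e_r=\varphi_r*(f-f_R)$ satisfies
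$$
|e_r|\le4\sum_am_aw_a\mathbf 1_{I_a^*},\qquad
|e_r'|\le E:=\frac2R\sum_am_aw_a\mathbf 1_{I_a^*}.\tag{4.4}
$$
For the second inequality we used $(\varphi_r*\mathbf 1_{I_a})'=\pm\big(\varphi_r(\cdot-p_a)-\varphi_r(\cdot-q_a)\big)$.

Place a point $x_i$ midway between each two consecutive jumps of $f_R$ that have opposite signs. Every $x_i$ is at distance greater than $R$ from all the jumps of $f_R$. This has three consequences.

1. The points $x_i$ are more than $2R$ apart, so each $I_a^*$ contains at most two of them.
2. $\varphi_r*f_R(x_i)$ does not depend on $r$.
3. Each interval $J$ into which the $x_i$ divide the line has a sign $n=\pm1$ such that $n(\varphi_r*f_R)'\ge0$ on $J$ for all $r$.

Let $u=\sup_{R/2\le r\le R}\varphi_r*f$, so that $G_{R/2}=\max(G_R,u)$. By the third property and (4.4), each function $\varphi_r*f+n\int_0^xE$ is monotone on $J$ in the direction $n$. The same is true of their supremum. Thus $nu'\ge-E$ almost everywhere on $J$.

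At almost every point, $G_{R/2}'$ equals either $G_R'$ or $u'$. Hence
$$
|G_{R/2}'|-nG_{R/2}'\le|G_R'|-nG_R'+2E\qquad\text{a.e. on }J.
$$
We integrate over each $J$ and add. The function $G_{R/2}-G_R$ is nonnegative and vanishes near $\pm\infty$, so
$$
\operatorname{Var}(G_{R/2})\le\operatorname{Var}(G_R)+2\int E+2\sum_i(G_{R/2}-G_R)(x_i).\tag{4.5}
$$

By (4.4), $\int E\le8\sum_am_aw_a$. Since $G_R\ge\varphi_R*f$, the second property gives
$$
(G_{R/2}-G_R)(x_i)\le2\sup_r|e_r(x_i)|.
$$
By (4.4) and the first property, the sum of these quantities over $i$ is at most $16\sum_am_aw_a$. Substituting in (4.5) proves (4.3). *QED.*

*Proof of Theorem 2.* We have $\operatorname{Var}(G_{R_0})=\operatorname{Var}(\varphi_{R_0}*f)\le\operatorname{Var}(f)$. Apply Lemma 6 with $R=R_0,R_0/2,R_0/4,\dots$. For a fixed $a$, the factors $\omega(2\ell_a/R)$ that occur add up to at most
$$
\sum_{i\ge0}\omega(4\cdot2^{-i})\le8\sum_{i\ge0}\omega(2^{-i-1})\le\frac{8D}{\log2}\le12D.
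$$
By (4.1), for every $k$,
$$
\operatorname{Var}(G_{2^{-k}R_0})\le(1+288D)\operatorname{Var}(f).
$$
Let $k\to\infty$ and then $R_0\to\infty$. The functions on the left increase pointwise to $M_\varphi f$, and (0.4) follows. *QED.*
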